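\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage[utf8]{inputenc}

\newcommand{\eref}[1]{(\ref{#1})}

\begin{document}

\title{Near-deterministic creation of pure single-photon states from parametric down-conversion beyond the multiplexing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An ideal parametric down-conversion (PDC) source heralds a pure single photon in at most one pulse out of four. A switched array therefore needs 17 sources and detectors to exceed 99\% emission probability, and its size grows as \(\log(1/\epsilon)\) for a failure probability \(\epsilon\). Adaptive addition and subtraction of photons leave this scaling unchanged. In this paper we show that it is not a limit of PDC. If the heralded beams interfere in a passive network with photon counting and feed-forward, \(O(\log\log(1/\epsilon))\) sources, beam splitters, phase shifters and detectors suffice, and the heralded photon has exactly unit fidelity. The construction assumes ideal components and a gain that grows as \(\epsilon\) decreases, and we show that this growth is unavoidable. For a fixed squeezing of 10 dB we also give an explicit cascade that exceeds 99\% with 11 sources and 11 detectors.
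\end{abstract}

\maketitle

\section{Introduction\label{sec:introduction}}
Photonic quantum technologies need pure single photons on demand, whereas parametric down-conversion (PDC) emits a random number of photon pairs. Christ and Silberhorn \cite{christ} quantified this mismatch. A single-mode source with a perfect photon-number-resolving detector heralds a pure single photon with a probability of at most \(1/4\). An array of \(N\) switched sources \cite{migdall,pittman} thus fails with probability \(\epsilon\ge(3/4)^N\), and \(N=17\) is needed for \(\epsilon<1\%\). Later work included losses and optimized the switching network \cite{francisjones,adam,bonneau,meyerscott}, and an experiment with 40 time bins reached a single-photon probability of 66.7\% \cite{kaneda}. The heralding probability of a given detection pattern can now also be maximized efficiently for static Gaussian circuits \cite{fiurasek,kuchar}.

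Feed-forward can do more than select a source. Photons can be added by repeated down-conversion \cite{mccusker,glebov}, surplus photons can be tapped off and counted \cite{mccusker,motes,svarc}, and both steps can be combined in one storage cavity \cite{heuck}. However, as we recall in Sec.~\ref{sec:model}, single-photon schemes of this kind still need of order \(\log(1/\epsilon)\) detections, whatever the gain. We are not aware of a PDC scheme with a better scaling.

In this paper we remove this barrier by letting the heralded beams interfere. Our main result is that \textit{a network of \(O(\log\log(1/\epsilon))\) PDC sources, passive elements and detectors heralds an exact single-photon state with probability at least \(1-\epsilon\)}. It is derived in Secs.~\ref{sec:operations}--\ref{sec:deterministic}. Since the gains and the prefactor of this construction are very large, we first show in Sec.~\ref{sec:cascade} that elementary means already lower the benchmark of Ref.~\cite{christ} from 17 to 11. As in that benchmark, all components are lossless and single mode.

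\section{PDC sources in adaptive networks\label{sec:model}}
A single-mode PDC source with squeezing amplitude \(r\) emits the state
\begin{align}
    \ket{\psi}_{PDC}=\sqrt{1-\lambda}\sum_{n=0}^\infty\lambda^{n/2}\ket{n,n},
    \label{eq:pdc}
\end{align}
where \(\lambda=\tanh^2 r\) and each beam has mean photon number \(\bar n=\lambda/(1-\lambda)\). Counting the idler photons leaves the signal in a known Fock state \(\ket{n}\) with probability \((1-\lambda)\lambda^n\).

An \textit{adaptive network} is a fixed sequence of such heralded sources, beam splitters, phase shifters and photon-number-resolving detectors, with vacuum in all unused inputs. Gains, transmittances and phases may depend on earlier counts. One mode is the output, and every other mode ends on a detector. The \textit{size} \(S\) is the total number of components. A component that is reused, for example in a loop, is counted once per use.

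Passive elements conserve photon number. For every detection record the output is therefore a Fock state with
\begin{align}
    n_{out}=\sum(\text{idler counts})-\sum(\text{other counts}).
    \label{eq:bookkeeping}
\end{align}
We herald whenever \(n_{out}=1\). The heralded state then has exactly unit fidelity, and the heralding probability is
\begin{align}
    p=1-\epsilon=\bra{1}\rho\ket{1},
    \label{eq:p}
\end{align}
where \(\rho\) is the output state averaged over all records.

In schemes based on switching, addition and subtraction, every stored beam remains in a Fock state. Each detection acts on one such beam after it has been coupled to vacuum in a crystal or on a beam splitter. Suppose that no beam holds a single photon yet. The next detection creates one with probability at most \(1/4\) from an empty beam. From a beam with \(n\ge2\) photons, a tap of transmittance \(T\) succeeds with probability
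\begin{align}
    nT(1-T)^{n-1}\le(1-1/n)^{n-1}\le 1/2,
    \label{eq:tap}
\end{align}
and photon addition never does. After \(N\) detections all of these schemes obey
\begin{align}
    \epsilon\ge 2^{-N},
    \label{eq:barrier}
\end{align}
even with unlimited gain.

\section{Heralding single photons from a cascade of sources and taps\label{sec:cascade}}
We begin with a scheme of the type just described. The idea of pumping an empty mode and draining an overfilled one appears in Ref.~\cite{heuck}, and taps tuned by feed-forward appear in Ref.~\cite{svarc}. We add explicit settings and a rigorous bound for a fixed number of detectors.

One initially empty mode passes through \(N\) stages. Its photon number \(n\) is known before each stage, which acts as follows:
\begin{itemize}
    \item For \(n=0\) it fills the mode from a heralded source with \(\lambda=2/3\), i.e., \(\bar n=2\) or 9.96 dB of squeezing.
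    \item For \(n=1\) it does nothing.
    \item For \(n\ge2\) it applies a tap with \(T=\mu/n\), \(\mu=5/4\), and counts the reflected photons.
\end{itemize}
The last stage uses \(\lambda=1/2\) and \(T=1/n\) instead. No stage uses both its source and its tap, so one detector per stage can serve for either.

Let \(f_N(n)\) be the failure probability when \(N\) stages remain, so that \(f_N(1)=0\). We write \(f_N\le v\) if the entries of \(v=(v_0,v_2,v_3,v_4)\) bound \(f_N(n)\) for \(n=0\), \(n=2\), \(n=3\) and all \(n\ge4\), respectively. Since \((1-1/n)^{n-1}\ge1/e\), the last stage gives
\begin{align}
    f_1\le h=(0.75,\,0.5,\,0.556,\,0.633).
\end{align}

For the earlier stages and \(n\ge4\), the binomial probabilities \(P_j\) of keeping \(j\) photons satisfy
\begin{align}
    P_0\le e^{-\mu},\quad P_1\ge\mu e^{-\mu},\quad P_2\ge\tfrac12\mu^2e^{-\mu}.
    \label{eq:poisson}
\end{align}
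The first bound follows from \(1-y\le e^{-y}\). The second follows from \(\ln(1-y)\ge-y/\sqrt{1-y}\) and \((1-1/n)^2\le1-\mu/n\). The third follows from \(P_2/P_1=\mu(n-1)/[2(n-\mu)]\ge\mu/2\). If \(f_N\le v\) and \(0\le v_2\le v_3\le v_4\le v_0\), then for \(n\ge4\)
\begin{align}
    \nonumber
    f_{N+1}(n)\le{}& v_4+P_0(v_0-v_4)-P_1v_4\\
    &-P_2(v_4-v_2),
\end{align}
and inserting Eq.~\eref{eq:poisson} can only increase the right-hand side. Together with the exact transition probabilities for \(n=0,2,3\), we obtain \(f_{N+1}\le Wv\) with
\begin{align}
    W=\begin{pmatrix}
    \frac13&\frac4{27}&\frac8{81}&\frac{16}{81}\\[3pt]
    \frac9{64}&\frac{25}{64}&0&0\\[3pt]
    \frac{343}{1728}&\frac{525}{1728}&\frac{125}{1728}&0\\[3pt]
    0.2866&0.2239&0&0.1316
    \end{pmatrix},
\end{align}
where the last row is rounded up. Both \(h\) and \(g=(1,\,0.57,\,0.66,\,0.81)\) have the required ordering, and direct multiplication gives
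\begin{align}
    \nonumber
    Wh&\le(0.505,\,0.3008,\,0.342,\,0.411)\le0.528\,g,\\
    Wg&\le(0.643,\,0.364,\,0.420,\,0.52082)\le0.643\,g.
\end{align}
By induction, for all \(N\ge2\),
\begin{align}
    \epsilon=f_N(0)\le0.528\times0.643^{\,N-2}.
    \label{eq:cascade}
\end{align}
For \(N=11\) this is below \(0.00993\). Eleven sources and eleven detectors thus emit a pure single photon with more than 99\% probability. Seventeen stages exceed 99.9\%, for which a switched array needs 25 sources.

\section{Quadrature operations from heralded Fock states\label{sec:operations}}
We now turn to networks that overcome Eq.~\eref{eq:barrier}. According to Eq.~\eref{eq:p} it is enough to bring the \textit{average} output close to \(\ket{1}\). Approximations inside the network then reduce the heralding probability, but never the fidelity. Until Sec.~\ref{sec:deterministic} we admit displacements \(\hat D(\alpha)=\exp(\alpha\hat a^\dagger-\alpha^*\hat a)\) as a further component. We use \([\hat x,\hat p]=i\) and \(\hat n=(\hat x^2+\hat p^2-1)/2\).

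We call an operation \textit{available} if one fixed layout of components approximates it arbitrarily well. This means that for every input state, possibly entangled with other modes, and every \(\delta>0\), the settings can be chosen such that the output, together with any reported outcome, is within trace distance \(\delta\) of the ideal one. A higher accuracy changes the settings but not the size.

Two rules follow. First, a limit of operations that are available with the same layout is available. Second, a sequence of available operations with feed-forward is approximated arbitrarily well by concatenating their layouts. To see this, choose the settings of each step for the state that reaches it in the ideal sequence, given the earlier outcomes. Later steps cannot increase a trace distance, so the errors at most add.

\textit{Quadrature measurements.} Shifting \(\hat x\) by \(t\), counting photons and rescaling the count measures
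\begin{align}
    \hat Y_t=\hat x+\hat n/t.
    \label{eq:homodyne}
\end{align}
For \(t\to\infty\) this operator converges to \(\hat x\) on the Schwartz functions, which form a common core. For self-adjoint operators, convergence on a common core implies strong convergence of the spectral projections onto every bounded interval whose end points are not eigenvalues of the limit (Ref.~\cite{reedsimon}, Theorems VIII.24 and VIII.25). Homodyne detection with finitely many bins is therefore available. Refining the bins, we can follow it by any available unitary that depends continuously on almost every outcome. The same holds for heterodyne detection, which consists of a beam splitter and two homodyne detections.

\textit{Squeezed vacuum.} We send a heralded state \(\ket{n}\) through a beam splitter of transmittance \(0<T<1\) and heterodyne the reflected beam. The outcome \(\zeta\) leaves a state proportional to \((\sqrt T\hat a^\dagger+\sqrt{1-T}\zeta^*)^n\ket{0}\). A phase shift turns it into \((\hat a^\dagger+c)^n\ket{0}\) with \(c=|\zeta|\sqrt{(1-T)/T}\). Let \(L>0\) solve \(L-n/L=c\). A displacement by \(-n/L\) then gives a state proportional to \(G(\hat a^\dagger)\ket{0}\), where
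\begin{align}
    G(z)=(1+z/L)^n\,e^{-nz/L}.
\end{align}
The variable \(|\zeta|^2\) has mean \((1-T)n+1\) and variance at most \(n+1\). For \(\lambda\to1\) we thus have, in probability, \(n\to\infty\), \(|\zeta|^2/n\to1-T\) and \(n/L^2\to T\). In this limit \(G(z)\to\exp(-Tz^2/2)\) pointwise. Moreover, the inequality \(|1+y|^2\le\exp(2\,\mathrm{Re}\,y+|y|^2)\) gives
\begin{align}
    |G(z)|^2\le\exp(n|z|^2/L^2).
\end{align}
The squared norm of \(G(\hat a^\dagger)\ket{0}\) is \(\int\mathrm d^2z\,e^{-|z|^2}|G(z)|^2/\pi\). Because \(T<1\), dominated convergence shows that the state tends in norm to \(\exp(-T\hat a^{\dagger2}/2)\ket{0}\). This is a squeezed vacuum with \(\langle\hat x^2\rangle=(1-T)/[2(1+T)]\), so any degree of squeezing is available.

\textit{Gaussian unitaries.} Following Ref.~\cite{filip}, we mix an input with a squeezed ancilla \((\hat x',\hat p')\) on a beam splitter of transmittance \(T\). We measure \(\sqrt T\hat p'-\sqrt{1-T}\hat p\) at one port, with outcome \(y\), and shift the momentum of the other port by \(-y\sqrt{(1-T)/T}\). The result is
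\begin{align}
    \hat x_{out}=\sqrt T\,\hat x+\sqrt{1-T}\,\hat x',\quad \hat p_{out}=\hat p/\sqrt T.
\end{align}
This is a squeezer followed by a random shift, which vanishes for strong ancilla squeezing. Every Gaussian unitary factors into passive elements, squeezers and displacements \cite{braunstein}. All Gaussian unitaries on one or two modes are hence available.

\textit{Cubic gates.} Photon counting after a large displacement provides a cubic nonlinearity \cite{gkp}, and a nonlinear measurement can be turned into a gate by teleportation \cite{menicucci}. We use these ideas in the following form. For \(\gamma\neq0\) we apply \(\hat x\to\sigma\hat x\), \(\hat p\to\hat p/\sigma+\sigma^3/(2\gamma)\) and count photons. After rescaling, this measures
\begin{align}
    \hat p+\gamma\hat x^2+\gamma\hat p^2/\sigma^4.
\end{align}
For \(\sigma\to\infty\) the limit is \(\hat p+\gamma\hat x^2=e^{-i\gamma\hat x^3/3}\hat p\,e^{i\gamma\hat x^3/3}\). It has no eigenvalues and the Schwartz functions are again a core, so its measurement is available by the argument below Eq.~\eref{eq:homodyne}. We couple the input to a squeezed ancilla by \(\exp(-i\hat x\hat p')\), perform this measurement on the input mode, and add the outcome to the ancilla momentum. In terms of the initial operators the outcome is \(\hat p-\hat p'+\gamma\hat x^2\), and the ancilla leaves with
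\begin{align}
    \hat x_{out}=\hat x+\hat x',\quad\hat p_{out}=\hat p+\gamma\hat x^2.
\end{align}
This is the gate \(\exp(i\gamma\hat x^3/3)\), again followed by a vanishing random shift. Finally, quadratures \(\hat q_1\) and \(\hat q_2\) of two different modes satisfy
\begin{align}
    6\,\hat q_1\hat q_2^2=(\hat q_1+\hat q_2)^3+(\hat q_1-\hat q_2)^3-2\hat q_1^3.
\end{align}
Three cubic gates and passive elements therefore make \(\exp(i\kappa\hat q_1\hat q_2^2)\) available for every real \(\kappa\).

\section{Preparing arbitrary states of a qubit register\label{sec:register}}
Next we use these operations to prepare any state of \(k\) qubits with only \(O(k)\) components.

\textit{Qubits.} Writing \(x=\pm|x|\) splits a mode into a qubit and a second subsystem that carries \(|x|\). The Pauli operators of the qubit are \(\hat Z=\mathrm{sgn}\,\hat x\) and the parity \(\hat X=(-1)^{\hat n}\) \cite{gour}, as for cat-state qubits \cite{ralph}. The gate \(\hat X\) is a phase shift by \(\pi\), and a measurement of \(\hat X\) is a photon count of which only the parity is used. In the vacuum the qubit is in the state \(\ket{+}\).

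To initialize a qubit we couple a vacuum mode to a vacuum ancilla by \(\exp(-i\kappa\hat x^2\hat p')\) and measure the ancilla position in bins of unit width. The outcome is \(\kappa x^2\) plus noise of order one, and it provides an estimate \(x_0>0\) of \(|x|\). The qubit remains in \(\ket{+}\). As \(\kappa\) and the number of bins grow, \(\xi=|x|/x_0\) tends to one in probability. By Sec.~\ref{sec:operations}, the gates
\begin{align}
    \exp(i\hat x\hat H/x_0)=\exp(i\xi\hat Z\hat H)
    \label{eq:controlled}
\end{align}
are available if \(\hat H\) is a constant, or a multiple of a quadrature or squared quadrature of another mode. This includes the operator \(\hat x/x_0\) of another qubit. These gates, the gate \(\hat X\) and the measurement of \(\hat X\) all commute with \(|\hat x|\) of every qubit mode. Each \(\xi\) thus acts as a classical random parameter. The gates are strongly continuous in \(\xi\), so the output of any finite circuit converges to that of the ideal circuit, in which all \(\xi=1\). From here on we consider the ideal circuit.

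With the bit \(\hat s=(1-\hat Z)/2\), Eq.~\eref{eq:controlled} and Gaussian unitaries give the controlled gates \(\exp(i\hat s\hat H)\). Among them are phase gates, the controlled-\(Z\) gate, controlled displacements, and the controlled shears \(\exp(i\kappa\hat s\hat x^2)\) and \(\exp(i\kappa\hat s\hat p^2)\) of another mode. Four shears give a controlled dilation \(x\to bx\), up to a phase gate, because
\begin{align}
    \left(\begin{smallmatrix}b&0\\0&1/b\end{smallmatrix}\right)=
    \left(\begin{smallmatrix}1&0\\-1/b&1\end{smallmatrix}\right)
    \left(\begin{smallmatrix}1&b-1\\0&1\end{smallmatrix}\right)
    \left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)
    \left(\begin{smallmatrix}1&1/b-1\\0&1\end{smallmatrix}\right).
\end{align}
A Hadamard gate is obtained by one-bit teleportation \cite{zhou}: we apply a controlled-\(Z\) gate with a fresh qubit, measure \(\hat X\) on the old one, and apply \(\hat X\) to the fresh one if the outcome is \(-1\). Each of these gates needs a bounded number of components.

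\textit{State preparation.} Let the target be \(\sum_jc_j\ket{j}\), with \(j=\sum_{l=0}^{k-1}2^ls_l\). As in Ref.~\cite{grover} we prepare the qubits one after another. Qubit \(l\) must be rotated by an angle \(\theta_l(j)\in[0,\pi/2]\) that depends on the number \(j<2^l\) formed by the preceding bits. Here \(\cos^2\theta_l(j)\) is the probability of \(s_l=0\) in the target, conditioned on these bits. The angle is arbitrary if these bits never occur.

These are exponentially many angles, but one real parameter per qubit can encode them. Kronecker's theorem \cite{hardy} states that if \(y_1,\dots,y_M\) are linearly independent over the rationals, then the points \((ty_1,\dots,ty_M)\), \(t\in\mathbb R\), are dense modulo \(2\pi\). It has been used in a similar way to construct neural networks of fixed size \cite{yarotsky}. Since \(e\) is transcendental, the theorem applies to the numbers \(e^j\). For every \(\delta>0\) there is thus a real \(t_l\) with
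\begin{align}
    |t_l\,e^j-\theta_l(j)|<\delta\pmod{2\pi}
    \label{eq:kronecker}
\end{align}
for all \(0\le j<2^l\) simultaneously.

We take an auxiliary mode with position \(\hat w\), in a squeezed state \(\chi(w_0)\) that is narrowly peaked at \(w_0=1\). For \(l=0,\dots,k-1\) we perform two steps.
\begin{enumerate}
    \item We apply \(\exp(it_l\hat Z\hat w)\) to a fresh qubit, followed by a Hadamard gate. For position \(w\) this gives \(\cos(t_lw)\ket{0}+i\sin(t_lw)\ket{1}\).
    \item Controlled by this qubit, we dilate \(w\) by the factor \(\exp(2^l)\).
\end{enumerate}
When qubit \(l\) is prepared, the position is \(w=w_0e^j\), where \(j\) is formed by the preceding bits. For \(w_0=1\), Eq.~\eref{eq:kronecker} shows that the amplitudes acquire the moduli \(|c_j|\) as \(\delta\to0\). A final displacement \(\exp(it_k\hat w)\), with \(t_k\) again chosen by Kronecker's theorem, sets all \(2^k\) phases. We then undo the \(k\) dilations and arrive at
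\begin{align}
    \int\mathrm dw_0\,\chi(w_0)\ket{w_0}\ket{\Phi(w_0)}.
\end{align}
The register state \(\ket{\Phi(w_0)}\) is continuous in \(w_0\), and \(\ket{\Phi(1)}\) is as close to the target as we wish. We first fix \(t_0,\dots,t_k\) and then make \(\chi\) sufficiently narrow. In this way any \(k\)-qubit state is prepared to any accuracy with \(O(k)\) components.

\section{Creating single photons from a qubit register\label{sec:transfer}}
States can be exchanged between a few qubits and an oscillator by controlled displacements \cite{hastrup}. Here we need a transfer whose error falls doubly exponentially with the number of qubits. We base it on the identity
\begin{align}
    \nonumber
    \int\frac{\mathrm d^2\alpha}{\pi}\,e^{\beta\alpha^*-\beta^*\alpha}\ket{\alpha}\bra{\alpha}
    &=e^{-\beta^*\hat a}e^{\beta\hat a^\dagger}\\
    &=e^{-|\beta|^2/2}\hat D(\beta)
    \label{eq:identity}
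\end{align}
for coherent states \(\ket{\alpha}\).

Let \(K\ge2\) be a power of two and \(d=\sqrt{\pi/K}\). Let \(\Gamma\) be the lattice of points \(\alpha=d(u+iv)\) with integers \(u\) and \(v\), and let \(\Lambda\) be its part with \(-K/2\le u,v<K/2\). A register of \(k=2\log_2K\) qubits stores \((u,v)\). We bring the register and the output mode into the state
\begin{align}
    \frac{1}{\sqrt{\mathcal NK}}\sum_{\alpha\in\Lambda}\braket{\alpha|1}\ket{u,v}\ket{\alpha},
    \label{eq:entangled}
\end{align}
where \(\mathcal N\) ensures normalization. The amplitudes are prepared as in Sec.~\ref{sec:register}. Since \(\alpha\) is an affine function of the bits, one fixed and \(k\) controlled displacements create \(\ket{\alpha}\) from vacuum. They do so up to a known phase depending on \((u,v)\), which we compensate in the prepared amplitudes.

We then measure \(u\) and \(v\) in the Fourier basis. This takes one adaptive phase gate and one measurement of \(\hat X\) per qubit \cite{griffiths}. We label the outcome by \(\beta=d(u'+iv')\in\Lambda\), such that the measurement replaces \(\ket{u,v}\) by the amplitude
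\begin{align}
    K^{-1}e^{2\pi i(v'u-u'v)/K}=K^{-1}e^{\beta\alpha^*-\beta^*\alpha}.
\end{align}
Finally we apply \(\hat D(-\beta)\) to the output. Summing over all outcomes gives
\begin{align}
    \bra{1}\rho\ket{1}&=\frac{1}{\mathcal NK}\sum_{\beta\in\Lambda}|A(\beta)|^2,
    \label{eq:overlap}\\
    \nonumber
    A(\beta)&=\frac1K\sum_{\alpha\in\Lambda}e^{\beta\alpha^*-\beta^*\alpha}\bra{1}\hat D(-\beta)\ket{\alpha}\braket{\alpha|1},
\end{align}
with \(\mathcal N=A(0)\).

To estimate \(A(\beta)\) we extend its sum from \(\Lambda\) to \(\Gamma\). Each added term has modulus at most \(|\alpha|e^{-|\alpha|^2/2}\). The summand is a Schwartz function of \(\alpha\) and \(1/K=d^2/\pi\). Poisson summation and Eq.~\eref{eq:identity} therefore turn the extended sum into
\begin{align}
    \sum_{\nu\in K\Gamma}e^{-|\beta+\nu|^2/2}\bra{1}\hat D(-\beta)\hat D(\beta+\nu)\ket{1}.
\end{align}
The term \(\nu=0\) equals \(e^{-|\beta|^2/2}\). For \(\nu\neq0\) the points \(\beta+\nu\) are distinct elements of \(\Gamma\setminus\Lambda\), and the matrix elements have modulus at most one. Hence
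\begin{align}
    \nonumber
    &\big|A(\beta)-e^{-|\beta|^2/2}\big|\le\Delta,\\
    &\Delta=\sum_{\alpha\in\Gamma\setminus\Lambda}(1+|\alpha|)\,e^{-|\alpha|^2/2}.
    \label{eq:delta}
\end{align}
Outside \(\Lambda\) we have \(|\alpha|^2\ge\pi K/4\). We also have \(1+|\alpha|\le2e^{|\alpha|^2/8}\) and, by comparison with an integral, \(\sum_{\alpha\in\Gamma}e^{-|\alpha|^2/8}\le(1+\sqrt{8K})^2\le15K\). Together these yield
\begin{align}
    \Delta\le30K\,e^{-\pi K/16}.
\end{align}

Equation \eref{eq:delta} implies \(\mathcal N\le1+\Delta\) and \(|A(\beta)|^2\ge e^{-|\beta|^2}-2\Delta\). Poisson summation also gives
\begin{align}
    \frac1K\sum_{\beta\in\Gamma}e^{-|\beta|^2}=\sum_{\nu\in K\Gamma}e^{-|\nu|^2}\ge1,
\end{align}
and restricting the left-hand sum to \(\Lambda\) lowers it by at most \(\Delta\). As \(\Lambda\) has \(K^2\) points, Eq.~\eref{eq:overlap} becomes
\begin{align}
    \nonumber
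    \bra{1}\rho\ket{1}&\ge\frac{1-\Delta-2K\Delta}{1+\Delta}\ge1-4K\Delta\\
    &\ge1-120K^2e^{-\pi K/16}.
    \label{eq:transfer}
\end{align}
The error is below \(3\times10^{-5}\) for 14 qubits and below \(2\times10^{-15}\) for 16 qubits. By Secs.~\ref{sec:operations} and \ref{sec:register}, a network with displacements and of size \(O(\log K)\) comes arbitrarily close to this ideal circuit.

\section{Near-deterministic single-photon generation with interfering PDC sources\label{sec:deterministic}}
It remains to remove the displacements, which invalidate Eq.~\eref{eq:bookkeeping}. We use the known fact that a Fock state can stand in for a laser as a phase reference \cite{molmer}, and we take this Fock state from one more PDC source.

Consider a network with displacements that achieves \(\bra{1}\rho\ket{1}=p_0\). We add a reservoir mode \(\hat b\) in the coherent state \(\ket{\sqrt I}\) and replace every displacement \(\hat D(\alpha)\) of a mode \(\hat a\) by the beam splitter
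\begin{align}
    \exp\big[(\alpha\hat a^\dagger\hat b-\alpha^*\hat a\hat b^\dagger)/\sqrt I\big].
\end{align}
The reservoir finally ends on a detector. We write \(\hat b=\sqrt I+\hat c\), where the mode \(\hat c\) starts in vacuum. The exponent is then \(\alpha\hat a^\dagger-\alpha^*\hat a\) plus a term proportional to \(1/\sqrt I\), and the beam splitter converges strongly to \(\hat D(\alpha)\) for \(I\to\infty\). The joint probability of each record of the original detectors and of one output photon converges as well. By Fatou's lemma, the single-photon probability \(p(I)\) of the new network satisfies
\begin{align}
    \liminf_{I\to\infty}p(I)\ge p_0.
    \label{eq:liminf}
\end{align}

All other inputs are Fock states, all elements conserve photon number, and all measurements count photons. Hence \(p(I)\) does not depend on the phase of the reservoir. Averaging over this phase gives
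\begin{align}
    p(I)=\sum_{n=0}^\infty e^{-I}\frac{I^n}{n!}\,p(I,n),
\end{align}
where \(p(I,n)\) belongs to the network with the settings for \(I\) and with the reservoir in \(\ket{n}\). The statistics of Eq.~\eref{eq:pdc} are a mixture of these Poisson distributions,
\begin{align}
    (1-\lambda)\lambda^n=\int_0^\infty\frac{\mathrm dI}{\bar n}\,e^{-I/\bar n}\,e^{-I}\frac{I^n}{n!}.
    \label{eq:mixture}
\end{align}
We now fill the reservoir from a heralded source. For each count \(n\) we use the settings for a value \(I_n\) at which \(p(I,n)\) is at least its mean over \(I\), weighted with the integrand of Eq.~\eref{eq:mixture}. The total probability is then
\begin{align}
    p\ge\int_0^\infty\frac{\mathrm dI}{\bar n}\,e^{-I/\bar n}\,p(I).
\end{align}
By Eq.~\eref{eq:liminf} this exceeds \(p_0-\delta\) for any \(\delta>0\) once \(\bar n\) is large enough.

The result is an adaptive network as defined in Sec.~\ref{sec:model}, so the photon it heralds has unit fidelity. We apply the replacement to the circuit of Sec.~\ref{sec:transfer} and keep the sum of all approximation errors below \(K^2e^{-\pi K/16}\). For every power of two \(K\ge2\) we obtain a network with
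\begin{align}
    S\le C\log_2K,\qquad\epsilon\le121K^2e^{-\pi K/16},
    \label{eq:result}
\end{align}
where \(C\) is an absolute constant. Choosing \(K\) of order \(\log(1/\epsilon)\) proves our main result: \textit{an exact single-photon state can be heralded with probability at least \(1-\epsilon\) by an adaptive network of size}
\begin{align}
    S=O\big(\log\log(1/\epsilon)\big).
    \label{eq:main}
\end{align}
This is exponentially smaller than the number of detections that Eq.~\eref{eq:barrier} demands of any scheme based on switching, addition and subtraction.

The derivation carries over to any Fock state \(\ket{m}\). We replace \(\ket{1}\) by \(\ket{m}\) in Sec.~\ref{sec:transfer} and use \(|\braket{\alpha|m}|\le2^{m/2}e^{-|\alpha|^2/4}\), which gives \(\Delta\le30K\,2^{m/2}e^{-\pi K/32}\). A network of size \(O(\log[m+\log(1/\epsilon)])\) thus heralds \(\ket{m}\) with probability at least \(1-\epsilon\).

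The saving in components is paid for with gain, much as energy replaces register size in oscillator-based computation \cite{brenner}. Some such price is unavoidable. If a network has \(N\) sources with mean photon numbers of at most \(\bar n\), all of them emit vacuum with probability at least \((1+\bar n)^{-N}\). The output is then empty, so
\begin{align}
    \epsilon\ge(1+\bar n)^{-N}.
    \label{eq:converse}
\end{align}
At bounded gain, of order \(\log(1/\epsilon)\) sources are therefore necessary. For \(\bar n\le2\), Eqs.~\eref{eq:cascade} and \eref{eq:converse} place the smallest number of detections that reaches 99\% between 5 and 11.

Equation \eref{eq:main} is a statement of principle. The constant \(C\) is large, so that the cascade of Sec.~\ref{sec:cascade} is the smaller setup at the 99\% level. Our proof gives no useful bound on the gains, on the photon numbers to be resolved or on the precision of the settings, and it does not address losses. We also leave open whether the doubly logarithmic size is optimal.

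\section{Conclusion}
We have studied how many components are needed to turn PDC into a near-deterministic source of pure single photons when the heralded beams may be processed by passive optics, photon counting and feed-forward. At 10 dB of squeezing, a cascade with 11 sources and 11 detectors exceeds 99\% emission probability, where a switched array needs 17 of each.

For any fixed gain the failure probability falls at most exponentially with the number of sources. For switching, addition and subtraction it falls at most exponentially with the number of detections, even at unlimited gain. Interference between bright heralded beams removes this restriction. The failure probability then falls doubly exponentially with the total number of components, while photon-number conservation keeps the fidelity of the heralded photon exactly at one.

\end{document}
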